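\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ho}{\mathcal{H}}
\newcommand{\Ve}{\mathcal{V}}
\newcommand{\curv}{\mathrm{curv}}
\newcommand{\II}{\mathrm{II}}

\begin{document}
\title{A Jacobi Field Principle for Fiber Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Totally geodesic flat tori are a basic obstacle to deforming nonnegative
curvature to positive curvature. By an observation of Strake \cite{Stra}, no
variation of the metric increases the curvature of all the tangent planes of
such a torus to first order. Any gain has to be found at higher order, as it
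is in the recent constructions on $S^{2}\times S^{2}$ (\cite{BrenHung},
\cite{LiPet}) and on the Gromoll--Meyer sphere (\cite{GuoFangLu}, \cite{Ouy}).

One source of such a gain was found by Petersen and Wilhelm. Suppose that one
direction of the torus is horizontal for a Riemannian submersion, and shrink
the fibers by the factor $\sqrt{1-s^{2}}$. Their fiber scaling theorem
\cite[Theorem 4.1]{PetWilh2} expresses the new curvature along the torus as
$s^{2}$ times a second derivative plus $s^{4}$ times a square. Integration
removes the first term and leaves the second. This is the central result among
the principles collected in \cite{PetWilh2}, and a version with symmetry
hypotheses underlies the deformation of the Gromoll--Meyer sphere proposed in
\cite{PetWilh1}. In this note we give a short proof of it.

The arguments in \cite{PetWilh1} and \cite{PetWilh2} are the only earlier ones
that we know of. Both begin by quoting three identities for the curvature
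tensor of the scaled metric (see \cite{Bes}, \cite{GromWals}). These are
applied to the horizontal and vertical parts of the second direction of the
torus, and the pieces are reassembled. The outcome involves the curvature of
the base, which is then eliminated with a Jacobi equation on the base. Finally
two $A$--tensor terms of order $s^{2}$ cancel.

All of these steps can be replaced by the following principle.

\begin{quotation}
A surface that is ruled by horizontal geodesics is still ruled by geodesics
after the fibers are scaled. So it carries a Jacobi field for the \emph{new}
metric.
\end{quotation}

The curvature that we want can be read off from the length of this Jacobi field
and the length of its first derivative. Consequently we need no curvature
identity for submersions, and the curvature of the base never appears. The
exponent in $s^{4}$ is also explained without any cancellation: the derivative
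of the Jacobi field is a multiple of $s^{2}$, and it gets squared.

In Section 2 we find this derivative by viewing the scaled metric as the metric
on the graph of the submersion. The resulting formula is a special case of the
known formulas for the connection in \cite[Chapter 2]{GromWals}, and we prove
it so that nothing is left to a reference. The graph device is borrowed from
Cavenaghi, Galindo, and Speran\c{c}a \cite{CavGalSper}, who apply the Gauss
equation to the graph of the identity map to study convex sums of metrics along
flat tori.

In Section 3 we prove the theorem. Jacobi fields along horizontal geodesics are
a classical tool (\cite{On2}, \cite{GromWals}), and the elementary identity for
their lengths that we use is applied on the base in \cite{PetWilh2}. Our
contribution is to apply it on the total space, after the deformation. Two
hypotheses of the original statement turn out to be unnecessary.

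Subsection 3.1 is a supplement on which the proof does not depend. There we
show that the same ruling also gives a short route from integrally positive
curvature to pointwise positive curvature on one torus. The partial conformal
changes and Cheeger deformations of \cite{PetWilh2} are not discussed here.

\section{Fiber Scaling and Parallel Fields}

We start by determining how far a parallel field along a horizontal curve is
from being parallel once the fibers have been scaled.

Fix a Riemannian submersion
\begin{equation*}
\pi :(M,g_{0})\longrightarrow (B,g_{B}).
\end{equation*}
We write $Z=Z^{\Ho}+Z^{\Ve}$ for the splitting of a vector into horizontal and
vertical parts. The symbols $\nabla $ and $|\cdot |$ refer to $g_{0}$. For $X$
horizontal and $V$ vertical, O'Neill's tensor is $A_{X}V=(\nabla _{X}V)^{\Ho}$.
For $0<s<1$, multiplying the lengths of vertical vectors by $\sqrt{1-s^{2}}$
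produces the metric
\begin{equation}
g_{s}=(1-s^{2})\,g_{0}+s^{2}\,\pi ^{\ast }g_{B},  \label{sum}
\end{equation}
whose connection we call $\nabla ^{s}$.

We use one fact about submersions, an immediate consequence of the Koszul
formula \cite[Lemma 1]{On1}: if $X$ and $H$ are horizontal lifts of vector
fields on $B$, then
\begin{equation}
D\pi (\nabla _{X}H)=\nabla _{D\pi (X)}^{B}D\pi (H).  \label{project}
\end{equation}
Expanding in a local frame of horizontal lifts shows that (\ref{project}) also
holds for any horizontal field $H$ along a horizontal curve with velocity $X$.

\begin{lemma}
\label{parallel}If $Z$ is a $g_{0}$--parallel field along a horizontal curve
with velocity $X$, then
\begin{equation*}
\nabla _{X}^{s}Z=-s^{2}A_{X}Z^{\Ve}.
\end{equation*}
\end{lemma}

\begin{proof}
Put $Y=-A_{X}Z^{\Ve}$. Since $\nabla _{X}Z^{\Ho}=-\nabla _{X}Z^{\Ve}$,
equation (\ref{project}) with $H=Z^{\Ho}$ gives
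\begin{equation}
\nabla _{D\pi (X)}^{B}D\pi (Z)=D\pi (Y).  \label{base derivative}
\end{equation}
By (\ref{sum}), the map $p\mapsto (p,\pi (p))$ embeds $(M,g_{s})$ isometrically
in the product
\begin{equation*}
\left( M,(1-s^{2})g_{0}\right) \times \left( B,s^{2}g_{B}\right) .
\end{equation*}
Multiplying a metric by a constant does not change its connection. So in the
product, the derivative of $(Z,D\pi (Z))$ along our curve is $(0,D\pi (Y))$,
and $\nabla _{X}^{s}Z$ corresponds to the part of this vector that is tangent
to the graph. Pairing with an arbitrary tangent vector $(E,D\pi (E))$ of the
graph, and using that $Y$ is horizontal, we get
\begin{equation*}
g_{s}(\nabla _{X}^{s}Z,E)=s^{2}g_{B}(D\pi (Y),D\pi (E))=g_{s}(s^{2}Y,E).
\qedhere
\end{equation*}
\end{proof}

\section{Integrally Positive Curvature from a Jacobi Field}

We can now prove the fiber scaling theorem. Our conventions are
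$R(X,Y)=[\nabla _{X},\nabla _{Y}]-\nabla _{[X,Y]}$ and
\begin{equation*}
\curv_{g_{s}}(X,W)=R^{g_{s}}(X,W,W,X)=g_{s}\left( R^{g_{s}}(W,X)X,W\right) .
\end{equation*}
A field $X$ is called geodesic if $\nabla _{X}X=0$, and $D_{X}$ denotes the
derivative of a function in the direction $X$.

\begin{theorem}[Petersen--Wilhelm]
\label{main}Suppose that $X$ and $W$ are orthogonal, commuting, geodesic fields
that span a totally geodesic flat torus $T$ in $(M,g_{0})$, and that $X$ is
horizontal. Then everywhere on $T$,
\begin{equation}
\curv_{g_{s}}(X,W)=-\frac{s^{2}}{2}D_{X}D_{X}\left\vert W^{\Ho}\right\vert
^{2}+s^{4}\left\vert A_{X}W^{\Ve}\right\vert ^{2}.  \label{formula}
\end{equation}
If $\gamma $ is a segment of an integral curve of $X$ that starts at a zero of
$|W^{\Ho}|$ and ends at a maximum of $|W^{\Ho}|$ on that curve, then
\begin{equation}
\int_{\gamma }\curv_{g_{s}}(X,W)=s^{4}\int_{\gamma }\left\vert A_{X}W^{\Ve
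}\right\vert ^{2}.  \label{integral}
\end{equation}
This integral is positive unless $A_{X}W^{\Ve}$ vanishes on all of $\gamma $.
\end{theorem}

In \cite{PetWilh2} the same integrals are written over the projected curve
$c=\pi \circ \gamma $.

\begin{proof}
First we check that $\nabla _{X}W=0$. This vector is tangent to $T$ because $T$
is totally geodesic. Since $X$ and $W$ are orthogonal, commuting, and geodesic,
\begin{align*}
g_{0}(\nabla _{X}W,X)& =-g_{0}(W,\nabla _{X}X)=0, \\
g_{0}(\nabla _{X}W,W)& =g_{0}(\nabla _{W}X,W)=-g_{0}(X,\nabla _{W}W)=0.
\end{align*}
So both $X$ and $W$ are parallel along the integral curves of $X$, and Lemma
\ref{parallel} gives
\begin{equation}
\nabla _{X}^{s}X=0,\qquad \nabla _{X}^{s}W=-s^{2}A_{X}W^{\Ve}.  \label{ruled}
\end{equation}
The first of these equations and $[X,W]=0$ yield the Jacobi equation
\begin{equation*}
R^{g_{s}}(W,X)X=-\nabla _{X}^{s}\nabla _{W}^{s}X=-\nabla _{X}^{s}\nabla
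_{X}^{s}W.
\end{equation*}
Taking the $g_{s}$--inner product with $W$, we obtain
\begin{equation*}
\curv_{g_{s}}(X,W)=-\frac{1}{2}D_{X}D_{X}\left\vert W\right\vert
_{g_{s}}^{2}+\left\vert \nabla _{X}^{s}W\right\vert _{g_{s}}^{2}.
\end{equation*}
In the first term, $|W|_{g_{s}}^{2}=(1-s^{2})|W|^{2}+s^{2}|W^{\Ho}|^{2}$ by
(\ref{sum}), and $D_{X}|W|^{2}=0$. The second term is
$s^{4}|A_{X}W^{\Ve}|^{2}$ by (\ref{ruled}), since $A_{X}W^{\Ve}$ is horizontal.
This proves (\ref{formula}).

The smooth function $|W^{\Ho}|^{2}$ has a minimum at one end of $\gamma $ and a
maximum at the other. Hence $D_{X}|W^{\Ho}|^{2}$ vanishes at both ends, and
integrating (\ref{formula}) gives (\ref{integral}) and the last assertion.
\end{proof}

\begin{remark}
The statement in \cite{PetWilh2} also assumes that $g_{0}$ is nonnegatively
curved and that $D\pi (W)$ is a Jacobi field along the integral curves of
$D\pi (X)$. We used neither assumption. In fact the proof gives (\ref{formula})
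for any commuting fields tangent to a submanifold, as long as $X$ is horizontal
and $\nabla _{X}X=\nabla _{X}W=0$.
\end{remark}

Positivity of the integral can be recognized without knowing the $A$--tensor.

\begin{corollary}
\label{bound}Let $\gamma :[0,l]\longrightarrow T$ be as in Theorem \ref{main},
with $l>0$, and let $m$ be the value of $|W^{\Ho}|$ at $\gamma (l)$. Then
\begin{equation*}
\int_{\gamma }\curv_{g_{s}}(X,W)\geq \frac{s^{4}m^{2}}{l}.
\end{equation*}
\end{corollary}

\begin{proof}
Along $\pi \circ \gamma $ the length of $D\pi (W)$ goes from $0$ to $m$. By
(\ref{base derivative}) its covariant derivative has length $|A_{X}W^{\Ve}|$,
so $m\leq \int_{\gamma }|A_{X}W^{\Ve}|$. Now apply the Cauchy--Schwarz
inequality and (\ref{integral}).
\end{proof}

\subsection{Pointwise Positive Curvature on One Torus}

Petersen and Wilhelm go on to spread the positive integral over $T$ by a
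conformal change \cite[Subsection 4.1]{PetWilh2}. They find an explicit
conformal factor, assuming that $s$ is small and that there is a suitable group
of symmetries. If one asks only for the existence of a conformal factor, then
(\ref{ruled}) makes both assumptions unnecessary. We combine the Gauss equation
with the Gauss--Bonnet theorem, as in \cite{CavGalSper}, and then solve a
Poisson equation, as is customary for surfaces (cf. \cite{KazWar}).

\begin{proposition}
\label{pointwise}Let $T$ be an embedded torus as in Theorem \ref{main}, and
assume that $A_{X}W^{\Ve}\neq 0$ at some point of $T$. For each $s\in (0,1)$
there is a smooth function $f$ on $M$ such that all tangent planes of $T$ have
positive curvature with respect to $e^{2f}g_{s}$.
\end{proposition}

\begin{proof}
Let $K$, $\Delta =\mathrm{div}\,\mathrm{grad}$, and $\II$ be the intrinsic
curvature, the Laplacian, and the second fundamental form of
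$T\subset (M,g_{s})$. The fields $X$ and $W$ are $g_{s}$--orthogonal, and
$\II(X,X)=0$ by (\ref{ruled}). So the Gauss equation reads
\begin{equation*}
\sec _{g_{s}}(X,W)=K+q,\qquad q=\frac{|\II(X,W)|_{g_{s}}^{2}}{
|X|_{g_{s}}^{2}|W|_{g_{s}}^{2}}\geq 0.
\end{equation*}

We claim that $q>0$ at any point where $A_{X}W^{\Ve}\neq 0$. If not, then
(\ref{ruled}) shows that $A_{X}W^{\Ve}$ is tangent to $T$ at that point. Since
\begin{equation*}
g_{0}(A_{X}W^{\Ve},X)=-g_{0}(W^{\Ve},\nabla _{X}X)=0,
\end{equation*}
it is a nonzero multiple of $W$. Then $W$ is horizontal at the point. As $A$ is
a tensor, this forces $A_{X}W^{\Ve}=0$, a contradiction.

Thus the mean value $\kappa $ of $q$ on $(T,g_{s})$ is positive. By the
Gauss--Bonnet theorem $K$ has mean value zero, so there is a smooth function
$u$ on $T$ with
\begin{equation*}
\Delta u=K+q-\kappa .
\end{equation*}
Using a tubular neighborhood and a cutoff function, extend $u$ to a function
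$f$ on $M$ whose $g_{s}$--gradient is tangent to $T$ along $T$. On fields
tangent to $T$, the connections of $e^{2f}g_{s}$ and $g_{s}$ then differ by a
vector tangent to $T$. Hence the conformal change preserves $\II$ and replaces
$q$ by $e^{-2u}q$. It also replaces $K$ by $e^{-2u}(K-\Delta u)$. Therefore
\begin{equation*}
\sec _{e^{2f}g_{s}}(X,W)=e^{-2u}(K-\Delta u+q)=e^{-2u}\kappa >0.\qedhere
\end{equation*}
\end{proof}

\begin{remark}
These results concern only the planes tangent to $T$. For example, let $\pi $
be the quotient map for the circle action on $S^{2}\times S^{1}$ that rotates
both unit factors at the same rate. Let $T$ be the product of a great circle
through the poles with $S^{1}$, and let $X$ and $W$ be unit fields along its
first and second factors. At distance $t$ from a pole,
$|W^{\Ho}|^{2}=\sin ^{2}t/(1+\sin ^{2}t)$. So the integral (\ref{integral}) is
positive by Corollary \ref{bound}, and Proposition \ref{pointwise} applies,
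although $S^{2}\times S^{1}$ admits no metric of positive curvature.
\end{remark}

\end{document}
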